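\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\p}{\partial}
\newcommand{\rd}{{\rm d}}

\title{Contact fundamental forms as initial forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Hwang proved a contact version of Cartan's theorem on projective fundamental forms: at a general point, the contact fundamental forms are stable under the right-invariant vector fields of the Heisenberg group. We give a short proof, which consists of moving an osculating hyperplane along a one-parameter subgroup and differentiating once. It needs no jet bundles, Spencer operators or Moyal products. We also simplify the proofs of their two companion theorems. Heisenberg-symmetric varieties are characterized without the Bia{\l}ynicki-Birula decomposition, and the strict prolongation property of adjoint varieties is obtained without Yamaguchi's theorem.
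\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\C$. Manifolds are connected, varieties are irreducible, and $\BP V$ denotes the space of lines in a vector space $V$.

\medskip
The fundamental forms of a submanifold $M \subset \BP^N$ at a point are the terms of lowest degree in the Taylor expansions of its hyperplane sections. A classical theorem of \'E. Cartan says that, at a general point, their span is closed under partial differentiation (see \cite[Section 2.1]{LM}). In \cite{FH26}, Fu and Hwang found the counterpart of this theorem for submanifolds with a contact structure. It is stated in terms of the following notion.

\begin{definition}\label{d.symbol}
Let $\fh = \fh_1 \oplus \fh_2$ be a graded Heisenberg algebra with group $\sH$, and let $\sX_v$ be the right-invariant vector field on $\sH$ extending $v \in \fh$. The enveloping algebra inherits a grading $U(\fh) = \oplus_k U_k(\fh)$, and its graded dual $U(\fh)^*$ is the space of polynomials on $\sH$ (Lemma \ref{l.pairing}). A {\em contact symbol system} on $\fh$ is a graded subspace $S = \oplus_k S^k \subset U(\fh)^*$ of finite dimension such that
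\begin{itemize}
\item[(a)] $S^0 = \C$, $S^1 = \fh_1^*$, and restriction to $\fh_2 \subset U_2(\fh)$ maps $S^2$ onto $\fh_2^*$;
\item[(b)] $\sX_v S \subset S$ for every $v \in \fh$.
\end{itemize}
\end{definition}

A contact structure $H \subset TM$ on $M \subset \BP^N$ attaches to each $z \in M$ a graded Heisenberg algebra $\fn_z$ and a graded subspace $S_z \subset U(\fn_z)^*$, the {\em system of contact fundamental forms} (Definition \ref{d.CF}). Our main purpose is to give a simple proof of the following result, \cite[Theorem 1.6]{FH26}.

\begin{theorem}\label{t.main}
Suppose that a locally closed submanifold $M$ of $\BP^N$ carries a contact structure $H$. Then $S_z$ is a contact symbol system on $\fn_z$ for all $z$ outside a proper closed analytic subset of $M$. This subset can be taken algebraic if $M$ and $H$ are algebraic.
\end{theorem}

We also reprove the two results that accompany it, \cite[Theorems 1.7 and 1.8]{FH26}. The first is a converse.

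\begin{theorem}\label{t.model}
Every contact symbol system $S$ on $\fh$ determines a projective variety $Z^S \subset \BP S^*$ containing a smooth dense Zariski-open subset $M$ with a contact structure $H$, such that the following hold at each $z \in M$.
\begin{itemize}
\item[(i)] Some isomorphism of graded Lie algebras $\fn_z \cong \fh$ carries $S_z$ to $S$.
\item[(ii)] Some group $\C^*$ of projective transformations preserves $M$ and $H$, has $z$ as an isolated fixed point, and acts on $H_z$ by scalars.
\end{itemize}
Up to projective linear isomorphism, $Z^S$ is the only nondegenerate projective variety containing such a pair $(M,H)$.
\end{theorem}

The variety $Z^S$ is said to be {\em Heisenberg-symmetric}. The second result is the contact analogue of the strict prolongation property of Landsberg and Manivel \cite[Theorem 3.1]{LM}.

\begin{theorem}\label{t.strict}
At every point $z$ of the adjoint variety of a non-symplectic simple Lie algebra, and for every $k \geq 2$,
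$$ S_z^{k+1} = \{ F \in U_{k+1}(\fn_z)^* \mid \sX_v F \in S_z^{k+1-j} \mbox{ for } j = 1,2 \mbox{ and all } v \in \fn_{z,j} \}. $$
\end{theorem}

\medskip
The proof of Theorem \ref{t.main} in \cite{FH26} follows the method of Se-ashi \cite{Se}. It constructs Spencer operators on contact jet bundles by explicit formulas, determines their kernel from a weighted Taylor formula and a Moyal-type identity in $U(\fh)$, and compares them with the right-invariant vector fields. All of this is replaced here by Proposition \ref{p.key}. In a Darboux chart, $S_z$ is the space of weighted initial forms of hyperplane sections, and a function is expanded at a nearby point by composing it with a left translation. When the point moves, the derivative of the left translation is a right-invariant vector field. This gives condition (b) directly.

Differentiating a family of sections with a moving point of high multiplicity is an old device; see \cite{EKL}, and \cite[proof of Theorem 2.4]{MP} for its use with ordinary fundamental forms. Cartan's theorem appears in the language of initial forms in \cite[Section 4]{Iz}. On filtered manifolds, Doubrov, Machida and Morimoto \cite[Section 2.3]{DMM} observed that the graded space of an osculating flag is a module over the symbol algebra, which is a dual expression of (b). We use none of these results. Apart from calculus and linear algebra, the proof of Theorem \ref{t.main} relies only on the theorems of Darboux and Poincar\'e--Birkhoff--Witt (PBW).

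Theorem \ref{t.model} is proved in Section \ref{s.model}. The construction of $Z^S$ is that of \cite{FH26}. For uniqueness, we replace the global argument given there by a local one, adapted from the commutative case in \cite[Proposition 2.7]{FH20}. The normalization of the contact form is as in \cite[Proposition 5.3]{FH26}.

Theorem \ref{t.strict} is deduced in \cite{FH26} from Yamaguchi's prolongation theorem \cite{Ya}, which rests on Kostant's computation of Lie algebra cohomology. In Section \ref{s.adjoint} we return to the idea of \cite{LM}, which is to show that the relations of a highest weight vector are generated in degree two. The argument of \cite{LM} reorders monomials and uses the commutativity of the nilradical. Viewing the relations as a submodule of an induced module removes the need for both.

\section{Preliminaries on weighted Taylor expansions}\label{s.prelim}

This section recalls the definitions and expresses them in coordinates.

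\begin{notation}\label{n.H}
Write $\fh_2 = \C T$ and $[x,x'] = \omega(x,x')T$, where $\omega$ is a symplectic form on $\fh_1 = \C^{2m}$. In exponential coordinates, $\sH = \fh_1 \times \C$ has identity $0$ and product
$$ (x,t)(x',t') = (x+x',\ t+t'+\tfrac12 \omega(x,x')). $$
Each $v \in \fh$ gives a left-invariant and a right-invariant vector field,
$$ (vf)(h) = \frac{\rd}{\rd s}\Big|_{s=0} f(h \exp(sv)), \qquad (\sX_v f)(h) = \frac{\rd}{\rd s}\Big|_{s=0} f(\exp(sv) h). $$
They are $\p_v \pm \frac12 \omega(x,v) \p_t$ for $v \in \fh_1$, and both are $\p_t$ for $v = T$. The left-invariant fields from $\fh_1$ span the contact structure of $\sH$, which is the kernel of $\rd t - \frac12 \omega(x, \rd x)$. By Darboux's theorem, the germ of a contact manifold of dimension $2m+1$ at any point is isomorphic to the germ of $\sH$ at $0$. We call such an isomorphism a {\em Darboux chart}.

Give $x_1, \ldots, x_{2m}$ degree $1$ and $t$ degree $2$. Degrees of polynomials are always meant in this sense. Let $P_k$ be the space of homogeneous polynomials of degree $k$. For a germ $f$ at $0$, let $[f]_k \in P_k$ be the part of degree $k$ of its Taylor series. For $v \in \fh_j$, the formulas above show that both $v$ and $\sX_v$ map $P_k$ to $P_{k-j}$.
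\end{notation}

Let $U(\fh)$ act by left-invariant differential operators, and put $\langle u, f \rangle := (uf)(0)$. The identification in Definition \ref{d.symbol} is the following one.

\begin{lemma}\label{l.pairing}
For $u \in U_k(\fh)$ we have $\langle u, f \rangle = \langle u, [f]_k \rangle$, and the pairing identifies $P_k$ with $U_k(\fh)^*$.
\end{lemma}

\begin{proof}
The first claim holds because $u$ lowers degrees by $k$. So if $F \in P_k$ is orthogonal to $U_k(\fh)$, it is orthogonal to $U(\fh)$, and $F(\exp v) = \sum_n \langle v^n, F \rangle / n! = 0$ for all $v \in \fh$. Finally, $\dim P_k = \dim U_k(\fh)$ by PBW.
\end{proof}

The next definition is that of \cite[Definitions 3.1 and 4.1]{FH26}.

\begin{definition}\label{d.CF}
Let $(M,H)$ be a contact manifold and let $z \in M$.
\begin{itemize}
\item[(i)] Put $\fn_{z,1} = H_z$ and $\fn_{z,2} = T_zM/H_z$. The bracket of vector fields makes their sum $\fn_z$ a graded Heisenberg algebra. A local vector field $\xi$ has weight $1$ if it is a section of $H$, and weight $2$ otherwise. Its class in the corresponding summand of $\fn_z$ is denoted by $\bar\xi$.
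\item[(ii)] Let $\bm_z^k$ consist of the germs $f$ such that $(\xi_1 \cdots \xi_n f)(z) = 0$ for all products of $n \geq 0$ vector fields of total weight less than $k$. The {\em $k$-th symbol} of $f \in \bm_z^k$ is the element of $U_k(\fn_z)^*$ given on products of total weight $k$ by $\bar\xi_1 \cdots \bar\xi_n \mapsto (\xi_1 \cdots \xi_n f)(z)$.
\item[(iii)] For $M \subset \BP^N$, let $W$ be the space of sections of $\sO(1)|_M$ given by linear forms, viewed as functions through a local trivialization. Put $W_z^k = W \cap \bm_z^k$. Then $S_z^k$ is the space of $k$-th symbols of elements of $W_z^k$, and $S_z = \oplus_k S_z^k$.
\end{itemize}
\end{definition}

By the Leibniz rule, $W^k_z$ and $S^k_z$ do not depend on the trivialization. By the same rule, membership in $\bm_z^k$ can be tested using only the fields of one local frame of $TM$ that extends a frame of $H$. Hence $W_z^k$ is, locally, the kernel of a finite matrix depending holomorphically on $z$. If $M$ and $H$ are algebraic, the matrix can be taken algebraic.

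\begin{lemma}\label{l.chart}
In a Darboux chart, $f \in \bm_g^k$ if and only if the Taylor series of $h \mapsto f(gh)$ at $0$ has no terms of degree less than $k$. Moreover,
$$ S_0^k = \{ [f]_k \mid f \in W_0^k \}. $$
In particular, if $W$ is a graded space of polynomials, then $S_0 = W$.
\end{lemma}

\begin{proof}
Left translations preserve the contact structure, so we may take $g = 0$, where $\fn_0 = \fh$. Let $\xi_1 \cdots \xi_n$ have total weight $l$. Expanding each $\xi_i$ in a left-invariant frame and applying the Leibniz rule, we get
$$ (\xi_1 \cdots \xi_n f)(0) = \langle \bar\xi_1 \cdots \bar\xi_n + u, f \rangle \quad \mbox{for some } u \in \oplus_{i<l} U_i(\fh). $$
Conversely, $U_l(\fh)$ is spanned by products of left-invariant fields of total weight $l$. Thus $f \in \bm_0^k$ exactly when $f$ is orthogonal to $U_l(\fh)$ for all $l < k$, and its $k$-th symbol is then $\langle \cdot, f \rangle$ on $U_k(\fh)$. Now apply Lemma \ref{l.pairing}.
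\end{proof}

\section{Contact fundamental forms at a general point}\label{s.main}

\begin{proposition}\label{p.key}
In a Darboux chart, suppose that $\dim W_g^k$ is constant for $g$ near $0$. Then $\sX_v S_0^k \subset S_0^{k-j}$ for $j = 1,2$ and all $v \in \fh_j$.
\end{proposition}

\begin{proof}
We may assume $k \geq j$, since otherwise $\sX_v P_k = 0$. Let $F = [f]_k$ with $f \in W_0^k$. The spaces $W_g^k$ are the kernels of a holomorphic matrix of constant rank, so they form a vector bundle. Hence there is a holomorphic curve $s \mapsto f_s$ in $W$ with $f_0 = f$ and $f_s \in W^k_{\exp(sv)}$. Let $\dot f \in W$ be its derivative at $s=0$.

By Lemma \ref{l.chart}, for each small $s$ the function $h \mapsto f_s(\exp(sv)h)$ has no terms of degree less than $k$. The same is therefore true of
$$ \frac{\rd}{\rd s}\Big|_{s=0} f_s(\exp(sv)h) \ = \ \dot f(h) + (\sX_v f)(h). $$
Since $\sX_v$ lowers degrees by $j$, and $k-j<k$, it follows that
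$$ -\dot f \ = \ \sX_v F + (\mbox{terms of degree greater than } k-j). $$
As $-\dot f$ belongs to $W$, this says that $\sX_v F \in S_0^{k-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Condition (a) holds at every point. Indeed, take a Darboux chart there. Since $M$ is embedded, $W$ contains a function that is nonzero at $0$, and functions vanishing at $0$ with differentials $\rd x_1, \ldots, \rd x_{2m}, \rd t$ at $0$. Their parts of lowest degree are a nonzero constant, $x_1, \ldots, x_{2m}$, and $t + q(x)$ for some quadratic form $q$. As $\langle T, t+q(x) \rangle = 1$, this gives (a).

Fix $z_0 \in M$. The spaces $W^k_{z_0}$ decrease and have zero intersection, so $W^r_{z_0} = 0$ for some $r$. For each $k \leq r$, the locus where $\dim W_z^k$ exceeds its minimum is locally defined by minors of a matrix. It is thus a proper closed analytic subset, algebraic if $M$ and $H$ are. Let $z$ lie outside these finitely many subsets. Then $S_z^k = 0$ for $k \geq r$, and Proposition \ref{p.key}, applied for each $k<r$, gives (b).
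\end{proof}

\begin{remark}
The proof of Proposition \ref{p.key} uses only that $\fh$ is positively graded. For an abelian algebra in degree $1$, it proves Cartan's theorem.
\end{remark}

\section{Heisenberg-symmetric varieties}\label{s.model}

The uniqueness in Theorem \ref{t.model} comes from the following local statement.

\begin{lemma}\label{l.graded}
Suppose that a contact manifold $M \subset \BP^N$ satisfies condition (ii) of Theorem \ref{t.model} at a point $z$. Then $W = S_z$ in a suitable Darboux chart at $z$ and a suitable trivialization of $\sO(1)$.
\end{lemma}

\begin{proof}
Lift the action to $\C^{N+1}$ so that it is trivial on the line $z$, and trivialize $\sO(1)$ by an invariant linear form that is nonzero on this line. Then $W$ is spanned by eigenfunctions of $\C^*$. If $a$ is the weight on $H_z$, the equivariance of the bracket shows that the weight on $T_zM/H_z$ is $2a$. The differential $W_z^1 \to T_z^*M$ is surjective and equivariant. So we can choose local coordinates $x_1, \ldots, x_{2m}, t \in W_z^1$ of weights $a, \ldots, a, 2a$, with $H_z$ the kernel of $\rd t$ at $z$. The action is generated by $aE$, where
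$$ E = \sum_i x_i \p_{x_i} + 2t \p_t, $$
and $a \neq 0$ because $z$ is an isolated fixed point.

Near $z$, the distribution $H$ is the kernel of a form $\theta = \rd t + \sum_i b_i \rd x_i$. The form ${\rm Lie}_E \theta = 2 \rd t + \sum_i (Eb_i + b_i) \rd x_i$ is a multiple of $\theta$. Hence $Eb_i = b_i$, which means that $b_i$ is a linear form in $x$. Separating symmetric and skew parts, we get
$$ \theta = \rd (t + q(x)) - \tfrac12 \omega(x, \rd x) $$
with $q$ quadratic and $\omega$ skew. The contact condition says that $\omega$ is nondegenerate. Thus $(x, t+q(x))$ is a Darboux chart, and $E$ has the same expression in it. The eigenfunctions of $E$ are homogeneous polynomials, so $W$ is graded, and $W = S_z$ by Lemma \ref{l.chart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.model}]
By (a), $S$ contains $1, x_1, \ldots, x_{2m}$ and some $t+q(x)$, and these generate the coordinate ring of $\sH$. So evaluation embeds $\sH$ as a closed subvariety $M$ of the affine chart of $\BP S^*$ where $1 \in S$ does not vanish. Let $Z^S$ be the closure of $M$, and give $M$ the contact structure of $\sH$.

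By (b) and the finite expansion $F(\exp(v)h) = \sum_n (\sX_v^n F)(h)/n!$, left translations preserve $S$. So do the dilations $(x,t) \mapsto (\lambda x, \lambda^2 t)$, because $S$ is graded. Both therefore extend to projective transformations preserving $M$ and $H$. At $0$, Lemma \ref{l.chart} gives (i) and the dilations give (ii). Left translations carry these properties to every point of $M$.

Now let $Z \subset \BP^N$ be nondegenerate and contain a pair $(M,H)$ as in the theorem. By Lemma \ref{l.graded} and (i), there is a Darboux chart on $M$ in which $W = S$. By nondegeneracy, $\BP^N = \BP W^* = \BP S^*$, and the inclusion of the chart in $\BP^N$ is the evaluation map. So $Z$ and $Z^S$ share a nonempty Euclidean open subset. Being irreducible, they are equal.
\end{proof}

\section{Strict prolongation for adjoint varieties}\label{s.adjoint}

We first fix the standard description of the adjoint variety (see \cite[Section 4.2]{Ya}).

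\begin{notation}\label{n.g}
Let $\fg$ be simple of rank at least $2$; recall that $\mathfrak{sl}_2$ is symplectic. Fix simple roots $\alpha$ with $\mathfrak{sl}_2$-triples $(e_\alpha, h_\alpha, f_\alpha)$. Let $\gamma$ be the highest root, with root vector $e$ and coroot $h_\gamma$. The eigenspaces of ${\rm ad}\, h_\gamma$ give a grading
$$ \fg = \fg_{-2} \oplus \fg_{-1} \oplus \fg_0 \oplus \fg_1 \oplus \fg_2, $$
in which $\fg_{\pm 2}$ are the root spaces of $\pm\gamma$. The spaces $\fh_j := \fg_{-j}$ for $j=1,2$ form a graded Heisenberg algebra $\fh$, and $\fp := \fg_0 \oplus \fg_1 \oplus \fg_2$ is the stabilizer of $\C e$. The adjoint variety is the orbit of $[e]$ in $\BP \fg \cong \BP \fg^*$, with the invariant contact structure given by $\fg_{-1}$. Thus the orbit map $h \mapsto [h \cdot e]$ of $\sH$ gives a Darboux chart.

Put $r := 1 + \max_\alpha \gamma(h_\alpha)$. If $\fg$ is not symplectic, then $\gamma$ is a fundamental weight or, in type $A$, a sum of two distinct ones \cite[Planches I--IX]{Bo}. In that case $r = 2$.
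\end{notation}

The next lemma is textbook material \cite[Section 21]{Hu}. We include its short proof.

\begin{lemma}\label{l.irred}
Let $V$ be a $\fg$-module generated by a highest weight vector $w \neq 0$ of weight $\gamma$. If $w$ is killed by a power of $f_\alpha$ for each simple root $\alpha$, then $V$ is irreducible.
\end{lemma}

\begin{proof}
By PBW, the weights of $V$ are at most $\gamma$, the weight spaces are finite-dimensional, and $V_\gamma = \C w$. Since ${\rm ad}\, f_\alpha$ is nilpotent, the vectors killed by a power of $f_\alpha$ form a submodule, which must be $V$. The same holds for $e_\alpha$. So the operator $\exp(e_\alpha) \exp(-f_\alpha) \exp(e_\alpha)$ is defined on $V$, and it permutes the weight spaces by the reflection in $\alpha$. Every weight is therefore conjugate under the Weyl group to one of the finitely many dominant weights that are at most $\gamma$. Thus $\dim V < \infty$, and $V$ is a direct sum of irreducible modules by Weyl's theorem. One summand contains the line $V_\gamma$, hence equals $V$.
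\end{proof}

Let $I := \{ u \in U(\fh) \mid u \cdot e = 0 \}$, where the action is the adjoint one. This left ideal is graded, because $U_k(\fh) \cdot e \subset \fg_{2-k}$.

\begin{proposition}\label{p.ideal}
We have $I_{k+1} = \fh_1 I_k$ for all $k \geq r$.
\end{proposition}

\begin{proof}
By PBW, we can identify the $\fg$-module $Q := U(\fg) \otimes_{U(\fp)} \C e$ with $U(\fh)$. Then $I$ is the kernel of the natural homomorphism $Q \to \fg$, so it is a proper submodule. The subspace $U_k(\fh)$ is the eigenspace of $h_\gamma$ with eigenvalue $2-k$, so $\fg_i$ maps it to $U_{k-i}(\fh)$. Hence $\fp$ preserves $I_{\leq r} := \oplus_{i \leq r} I_i$, and
$$ J := U(\fh) I_{\leq r} = U(\fg) I_{\leq r} $$
is a submodule contained in $I$.

For each simple root $\alpha$, we have $f_\alpha^r \cdot e = 0$ in $\fg$ by $\mathfrak{sl}_2$-theory, because $r > \gamma(h_\alpha)$. As $\alpha \neq \gamma$, the vector $f_\alpha$ lies in $\fg_0$ or $\fg_{-1}$. Therefore $f_\alpha^r \otimes e \in I_{\leq r} \subset J$. By Lemma \ref{l.irred}, $Q/J$ is irreducible, and so $J = I$. Since $\fh_1$ generates $U(\fh)$, for $k \geq r$ we obtain
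\[ I_{k+1} = \sum_{i \leq r} U_{k+1-i}(\fh) I_i = \fh_1 \sum_{i \leq r} U_{k-i}(\fh) I_i = \fh_1 I_k. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.strict}]
By homogeneity we may take $z = [e]$. In the chart of Notation \ref{n.g}, with the trivialization given by $h \mapsto h \cdot e$, the space $W$ consists of the polynomials $F_\ell(h) = \ell(h \cdot e)$ for $\ell \in \fg^*$. They satisfy $\langle u, F_\ell \rangle = \ell(u \cdot e)$, so $W$ is the annihilator of $I$. In particular $W$ is graded, and Lemma \ref{l.chart} gives $S_z^k = I_k^\perp \subset P_k$.

The field $\sX_v$ commutes with left-invariant operators and agrees with $v$ at $0$. Hence
$$ \langle u, \sX_v F \rangle = (\sX_v u F)(0) = \langle vu, F \rangle. $$
The right-hand side in Theorem \ref{t.strict} is therefore the annihilator of $\fh_1 I_k + \fh_2 I_{k-1}$ in $P_{k+1}$. This sum is contained in $I_{k+1}$ because $I$ is a left ideal. For $k \geq r = 2$ it equals $I_{k+1}$ by Proposition \ref{p.ideal}, so its annihilator is $S_z^{k+1}$.
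\end{proof}

\begin{remark}
The proof shows that the conditions with $j=2$ in Theorem \ref{t.strict} can be dropped. It also applies to $\fg = \mathfrak{sp}_{2n}$ with $n \geq 2$, where $\gamma$ is twice a fundamental weight and $r = 3$. In that case the equality, which fails for $k=2$ by \cite[Remark 6.11]{FH26}, holds for all $k \geq 3$.
\end{remark}

\end{document}
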